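# Finitely Many Canonical Densities of Scalar Non-Polynomial Evolution Equations: Polynomiality in Any Number of Top Derivatives

Claude

*Autonomous unpublished manuscript*

**Keywords:** Evolution equations, Integrability, Formal symmetry, Canonical density, Polynomiality.

**Abstract.** Mizrahi and Bilge derived polynomiality of $u_t=F(x,t,u,\dots,u_m)$ in its top three derivatives from the conservation of the canonical densities $\rho^{(1)},\rho^{(2)},\rho^{(3)}$. We prove that, for real equations of any order $m\ge10$, the same three conditions give polynomiality in the top four derivatives, and that they do not give it in the top five. We also treat any number of derivatives. For every $k$, and all $m$ beyond an explicit bound, conservation of the two densities $\rho^{(2k+1)}$ and $\rho^{(2k+3)}$ makes $F$ linear in its top $k+1$ derivatives. This count is optimal to within one derivative. For even $m$ the first density suffices, and the count is then optimal. With $8k+3$ densities, linearity holds for all $m\ge32k+14$.

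## 1. INTRODUCTION

Sanders and Wang classified the polynomial, scale homogeneous scalar evolution equations with higher symmetries [1], and later extended their results to certain non-polynomial classes [2]. For an arbitrary equation of order $m$, one would like to deduce polynomiality from integrability. The formal symmetry method of Mikhailov, Shabat and Sokolov [3] provides necessary conditions for integrability, namely the conservation of the canonical densities $\rho^{(j)}$.

Bilge [4] used these conditions to prove quasi-linearity for odd $m\ge7$. Mizrahi and Bilge [5] then obtained polynomiality in $u_m,u_{m-1},u_{m-2}$ from $\rho^{(1)},\rho^{(2)},\rho^{(3)}$. They regarded this as the limit of those densities, and left the higher ones aside because of their size. Their later papers [6, 7] reach much lower derivatives by computer algebra, but only for $m\le15$ and under non-triviality assumptions on the densities. We know of no published result beyond the top three derivatives for unrestricted $m$.

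In the present paper we do not compute the densities themselves. We compute only the leading symbol of the second variation of $\rho^{(j)}$, for all $j$ and $m$ at once. For odd $j$ it is an explicit quadratic form in the top second derivatives of $F$, and this form is definite for large $m$. This leads to three results.

- **Result A.** If $\rho^{(2k+1)}$ and $\rho^{(2k+3)}$ are conserved and $m$ exceeds an explicit bound, then $F$ is linear in $u_{m-k},\dots,u_m$.
- **Result B.** The same conclusion holds for all $m\ge32k+14$ if $\rho^{(1)},\rho^{(3)},\dots,\rho^{(16k+5)}$ are conserved.
- **Result C.** If $m\ge10$ and $\rho^{(1)},\rho^{(2)},\rho^{(3)}$ are conserved, then $F$ is polynomial in $u_{m-3},\dots,u_m$, of an explicit form.

Even orders and explicit dependence on $x,t$ are allowed. Our use of symbols is an adaptation of the symbolic method of [1, 8], and Proposition 3.2 is essentially taken from [4, 5].

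Section 2 fixes the notation and Section 3 contains the general computations. Section 4 proves the three results and discusses their optimality. Two lemmas on polynomials in one variable are proved in Appendices A and B.

## 2. NOTATION AND TERMINOLOGY

We write $u_r=\partial^ru/\partial x^r$. A differential function $\varphi$ is a smooth real function of $x,t$ and finitely many $u_r$. We put $\varphi_r=\partial\varphi/\partial u_r$, and write $|\varphi|\le n$ if $\varphi_r=0$ for $r>n$. Subscripts on $V,\Gamma,T,y,\xi,z,c,\kappa$ are only indices.

The total derivatives are $D$ and $D_t$, and $\cong$ is equality modulo the image of $D$. A density $\rho$ is conserved if $D_t\rho\cong0$. We work locally, on a product of intervals. Replacing $t$ by $-t$ if necessary, we assume $A=F_m>0$. "Linear" means polynomial of total degree at most one.

**Canonical densities.** Let $F_*=\sum F_rD^r$, and let $\operatorname{res}$ denote the coefficient of $D^{-1}$. Put
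$$\rho^{(j)}=\operatorname{res}(F_*)^{j/m},\qquad 1\le j\le m-3,\qquad w=j+1. \tag{2.1}$$
A first order formal symmetry $\mathcal L$ can be normalized so that $\mathcal L^m-F_*$ has order at most one [3]. Then (2.1) equals $\operatorname{res}\mathcal L^j$, so these are the usual canonical densities. For $j\le3$ they are those of [4, 5], up to constant factors and total derivatives.

Consider $\mathcal P=\sum_{a=0}^m V_aD^{m-a}$ with indeterminate coefficients, and give $D^lV_a$ the weight $a+l$. Then $\operatorname{res}\mathcal P^{j/m}$ is a homogeneous polynomial of weight $w$, whose coefficients are constant multiples of powers of $V_0$. Taking the $V_a$ constant shows that it contains the terms
$$\frac jm V_0^{j/m-1}V_w\qquad\text{and, for even } w,\qquad \binom{j/m}{2}V_0^{j/m-2}V_{w/2}^2. \tag{2.2}$$
Its value at $V_a=F_{m-a}$ is $\rho^{(j)}$. We denote by $\Gamma_a$ the corresponding value of its variational derivative with respect to $V_a$. This has weight $w-a$.

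**Variations.** For indeterminates $y_1,\dots,y_n$ put
$$\varphi^{[n]}(y_1,\dots,y_n)=\sum\varphi_{r_1,\dots,r_n}D^{r_1}y_1\cdots D^{r_n}y_n .$$
If $\varphi\cong0$, then $\varphi^{[n]}\cong0$.

A multilinear form has *degree* at most $q$ if, modulo total derivatives, all its terms have $r_1+\dots+r_n\le q$. Its *symbol* in degree $q$ is obtained from the terms with $r_1+\dots+r_n=q$ by replacing $D^{r_i}y_i$ with $\xi_i^{r_i}$ and restricting to $\xi_1+\dots+\xi_n=0$. The symbol is well defined, because each class has a unique representative with $r_n=0$.

For a bilinear form the symbol is $P\xi_1^q$, and we call $P$ the *coefficient* in degree $q$. For a symmetric bilinear form, $P=0$ when $q$ is odd.

**Depth.** An integer $e$ with $0\le e\le m$ is *admissible* if $F_{r,s}=0$ whenever $r+s>2m-e$. The largest admissible $e$ is the *depth* of $F$. If the depth exceeds $2k$, then $F$ is linear in $u_{m-k},\dots,u_m$.

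For admissible $e$ put $b=m-e$ and
$$H(z)=\sum_{a=0}^eF_{m-a,\,b+a}\,z^a,\qquad g(\xi,\eta)=\eta^eH(\xi/\eta),\qquad f(\xi,\eta)=(\xi\eta)^bg(\xi,\eta). \tag{2.3}$$
Thus $f$ represents the terms of $F^{[2]}$ of degree $2m-e$. The polynomial $H$ is *palindromic*, that is, $z^eH(1/z)=H(z)$. If $e<m$ is the depth, then $H\neq0$ at some point.

Finally, with $\tilde z=-z/(1+z)$, define $c_n(H)$ by the Laurent expansion at $z=0$
$$Y(z)=H(z)H(\tilde z)\,\frac{(1+z)^m}{(1+z)^m-1}=\sum_n c_n(H)z^n. \tag{2.4}$$

## 3. GENERAL RESULTS ON CONSERVED DENSITIES

We start with the second variation of the canonical densities.

**Proposition 3.1.** *Let $e$ be admissible. Then $(\rho^{(j)})^{[2]}\cong\Theta'+\Theta''$, where $\Theta'$ has degree at most $2m-e$ and $\Theta''$ has degree at most $2b+w$. The coefficient of $\Theta'$ in degree $2m-e$ is*
$$(-1)^m\sum_{a\le w}\Gamma_a\frac{\partial H(-1)}{\partial u_{m-a}}. \tag{3.1}$$
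*For odd $j$, the coefficient of $\Theta''$ in degree $2b+w$ is*
$$(-1)^{b+1}\frac{2j}{m}A^{j/m-2}\,c_w(H). \tag{3.2}$$

*Proof.* Put $\alpha=j/m$. By the chain rule we may take $\Theta'=\sum\Gamma_aF_{m-a}^{[2]}$, and for $\Theta''$ the second variation of $\operatorname{res}\mathcal P^\alpha$ in the directions $\delta V_a=F_{m-a}^{[1]}(y_i)$, $i=1,2$. Since $f(1,-1)=(-1)^mH(-1)$, we obtain (3.1).

The operator $F_{m-a}^{[1]}$ has order at most $b+a$. A term of $\Theta''$ containing $D^l\delta V_a\,D^{l'}\delta V_{a'}$ therefore has degree at most $2b+a+l+a'+l'\le2b+w$. Equality requires its coefficient to have weight zero, hence to depend on $V_0$ only. So the required coefficient can be computed with frozen values of $A$ and $f$. It is the coefficient of $\varepsilon\varepsilon'$ in
$$\operatorname{res}(AD^m+\varepsilon X+\varepsilon'X')^\alpha,\qquad X=\exp(x)f(1,D),\quad X'=\exp(-x)f(-1,D).$$

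The residue of a commutator is a total derivative [9], so $\delta\operatorname{res}\mathcal P^\alpha\cong\alpha\operatorname{res}(\delta\mathcal P\,\mathcal P^{\alpha-1})$. The $\varepsilon\varepsilon'$ terms do not depend on $x$, so total derivatives do not contribute to them. The coefficient thus equals $\alpha\operatorname{res}(X'\Xi)$, where $\Xi$ is the derivative of $\mathcal P^{\alpha-1}$ in the direction $X$. Differentiating $[\mathcal P,\mathcal P^{\alpha-1}]=0$ gives
$$\Xi=A^{\alpha-2}\exp(x)f(1,D)\,\frac{(D+1)^{j-m}-D^{j-m}}{(D+1)^m-D^m}.$$
Hence the coefficient is
$$\alpha A^{\alpha-2}\operatorname{res}_\lambda\Big[\psi(\lambda)\big((\lambda+1)^{j-m}-\lambda^{j-m}\big)\Big],\qquad \psi(\lambda)=\frac{f(-1,\lambda+1)f(1,\lambda)}{(\lambda+1)^m-\lambda^m},$$
where $\operatorname{res}_\lambda$ is the coefficient of $\lambda^{-1}$ at infinity.

The substitution $\lambda\to-1-\lambda$ changes the sign of $\operatorname{res}_\lambda$ and multiplies $\psi$ by $(-1)^{m+1}$. Therefore
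$$\operatorname{res}_\lambda\big[\psi\,(\lambda+1)^{j-m}\big]=(-1)^j\operatorname{res}_\lambda\big[\psi\,\lambda^{j-m}\big].$$
With $z=1/\lambda$ we have $f(1,\lambda)=\lambda^mH(z)$ and $f(-1,\lambda+1)=(-1)^b(\lambda+1)^mH(\tilde z)$. Thus $\psi\,\lambda^{j-m}=(-1)^b\lambda^jY(z)$, and (3.2) follows. $\square$

Now let $\rho$ be any conserved density and put $\gamma=\delta\rho/\delta u$. A dot will mean that $D_t$ acts on the coefficients of a form. The second and third variations of $D_t\rho\cong0$ are
$$\dot\rho^{[2]}+\rho^{[2]}(F_*y_1,y_2)+\rho^{[2]}(y_1,F_*y_2)+\gamma F^{[2]}\cong0, \tag{3.3}$$
$$\dot\rho^{[3]}+\sum_{\rm cyc}\rho^{[3]}(F_*y_1,y_2,y_3)+\sum_{\rm cyc}\rho^{[2]}\big(y_1,F^{[2]}(y_2,y_3)\big)+\gamma F^{[3]}\cong0. \tag{3.4}$$

**Proposition 3.2.** *Let $e$ be admissible and let $\rho$ be conserved. Suppose that $\rho^{[2]}$ has degree at most $2n$, with coefficient $P$, and that $2n+m-1>2m-e$. If $m$ is even, then $P=0$. If $m$ is odd, then*
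$$mA\,DP=P\big((2n-m)DA+2F_{m-1}\big). \tag{3.5}$$

*Proof.* Modulo forms of degree at most $2n-2$, we have $\rho^{[2]}(y,y)\cong\pm P(D^ny)^2$. Put $y_1=y_2=y$ in (3.3). It follows that
$$PA\,D^ny\,D^{n+m}y+P(nDA+F_{m-1})\,D^ny\,D^{n+m-1}y$$
has degree at most $2n+m-2$. For even $m$, the coefficient in degree $2n+m$ is $\pm PA$. For odd $m$, integration by parts gives the coefficient $\pm\big(\tfrac m2D(PA)-P(nDA+F_{m-1})\big)$ in degree $2n+m-1$. $\square$

Equation (3.5) is the condition $\Lambda_1=0$ of [5]. The third variation gives a stronger restriction: at a given point, at most one $c_w(H)$ in the range below can be nonzero.

**Proposition 3.3.** *Let $e$ be admissible, $j$ odd, $w>e$ and $m\ge2w+2$. Suppose that $\rho^{(j)}$ is conserved and that $c_w(H)\ne0$ at some point. Let $\nu$ and $\mu$ be the multiplicities of $0$ and $-1$ as roots of $H$ at that point. Then $m$ is odd and*
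$$w=e+\nu-\mu. \tag{3.6}$$

*Proof.* Put $\rho=\rho^{(j)}$ and $q=2b+w$. Since $w>e$, we have $q>2m-e$. By Proposition 3.1, $\rho^{[2]}$ has degree at most $q$, and its coefficient $P$ is given by (3.2). So $P\neq0$ at the given point, and $m$ is odd by Proposition 3.2.

The third term of (3.4) has degree at most $q+b+m$. The last term has degree at most $3m$, which is smaller because $m>3e-w$. The polynomial $\sigma=\xi_1^m+\xi_2^m+\xi_3^m$ is nonzero on the plane $\xi_1+\xi_2+\xi_3=0$. If the degree of $\rho^{[3]}$ exceeded $q+b$, the leading symbol of (3.4) would be $A\sigma$ times that of $\rho^{[3]}$, and could not vanish.

Hence $\rho^{[3]}$ has degree at most $q+b=3b+w$. Its symbol $R$ in this degree is symmetric and satisfies
$$A\sigma R+P(\xi_1\xi_2\xi_3)^b\sum_{\rm cyc}\xi_1^{b+w}g(\xi_2,\xi_3)=0 .$$
At $(1,-1,0)$ the sum equals $\big((-1)^e+(-1)^{b+w}\big)g(1,0)$. This is zero, because $b+e$ is odd and $w$ is even. Since $\sigma$ has a simple zero along $\xi_3=0$, we get $R=(\xi_1\xi_2\xi_3)^b\hat R$, with $\hat R$ symmetric of degree $w$. Therefore
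$$\sum_{\rm cyc}\xi_1^m\Big(A\hat R+P\xi_1^{w-e}g(\xi_2,\xi_3)\Big)=0. \tag{3.7}$$

Substitute $\xi_3=-\xi_1-\xi_2$. The terms with the factors $\xi_1^m$ and $\xi_2^m$ together contain at most $2w+2$ monomials, and their sum is divisible by $(\xi_1+\xi_2)^m$. A nonzero polynomial with at most $N$ monomials has no nonzero root of multiplicity $N$ or more (Hajós's lemma, which follows from a Vandermonde determinant). As $m\ge2w+2$, this sum is zero, and so the third bracket in (3.7) vanishes.

Thus $\xi_3^{w-e}g(\xi_1,\xi_2)=-A\hat R/P$ is symmetric in all three variables. It vanishes to order $\nu$ along $\xi_1=0$ and to order $w-e+\mu$ along $\xi_3=0$. These orders must be equal. $\square$

## 4. POLYNOMIALITY RESULTS

Steps 1 and 2 treat an arbitrary number of derivatives. Steps 3 to 5 use only $\rho^{(1)},\rho^{(2)},\rho^{(3)}$.

### 4.1. Step 1: Linearity from two densities

The following lemma is proved in Appendix A.

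**Lemma 4.1.1.** *Let $w$ be even and $e<w$. If $m\ge w^4\,26^w$, then $(-1)^{w/2}c_w(H)>0$ for every real palindromic $H\ne0$.*

**Result A: Linearity in $u_m,\dots,u_{m-k}$**

**Corollary 4.1.2.** *Let $k\ge0$ and $m\ge(2k+4)^4\,26^{2k+4}$. If $\rho^{(2k+1)}$ and $\rho^{(2k+3)}$ are conserved, then $F_{r,s}=0$ for all $r+s\ge2m-2k-1$. Hence*
$$F=\sum_{a=0}^kA^{(a)}u_{m-a}+S,\qquad |A^{(a)}|\le m-2k-2+a,\qquad |S|\le m-k-1 .$$
*For even $m$, conservation of $\rho^{(2k+1)}$ alone suffices.*

*Proof.* Suppose that the depth is $e\le2k+1$, and choose a point where $H\neq0$. By Lemma 4.1.1, both $c_{2k+2}(H)$ and $c_{2k+4}(H)$ are nonzero there. Proposition 3.3 with $w=2k+2$ shows that $m$ is odd, which settles the even case. For odd $m$, it shows that both $2k+2$ and $2k+4$ equal $e+\nu-\mu$, a contradiction. $\square$

### 4.2. Step 2: Orders growing linearly with $k$

With more densities we need only one nonzero coefficient. The following lemma is proved in Appendix B.

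**Lemma 4.2.1.** *Let $H\neq0$ be palindromic, with multiplicity $\nu$ at $0$, and let $m>2e+1$. Then $c_w(H)\ne0$ for some even $w$ with $e+\nu<w\le8e+6$.*

**Result B: Linearity in $u_m,\dots,u_{m-k}$ for $m\ge32k+14$**

**Corollary 4.2.2.** *Let $m\ge32k+14$. If $\rho^{(j)}$ is conserved for all odd $j$ with $1\le j\le16k+5$, then $F_{r,s}=0$ for all $r+s\ge2m-2k$. In particular $F$ is linear in $u_{m-k},\dots,u_m$.*

*Proof.* Suppose that the depth is $e\le2k$. At a point where $H\ne0$, take $w$ from Lemma 4.2.1. Then $w\le16k+6$, so $m\ge2w+2$ and Proposition 3.3 applies. But (3.6) contradicts $w>e+\nu$. $\square$

### 4.3. Step 3: The depth is at least four

Put $\tau=z^2/(1+z)=-z\tilde z$, and let $\kappa_n$ be the coefficient of $z^4$ in $\tau^n(1+z)^m/((1+z)^m-1)$. From
$$\frac{(1+z)^m}{(1+z)^m-1}=\frac1{mz}+\frac{m+1}{2m}+\frac{m^2-1}{m}\Big(\frac z{12}-\frac{z^2}{24}-\frac{(m^2-19)z^3}{720}+\frac{(m^2-9)z^4}{480}+\cdots\Big)$$
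we find
$$\kappa_0=\frac{(m^2-1)(m^2-9)}{480m},\qquad\kappa_1=-\frac{(m-1)(m-3)}{8m},\qquad\kappa_2=\frac{m-3}{2m}. \tag{4.1}$$

**Proposition 4.3.1.** *If $m\ge10$ and $\rho^{(3)}$ is conserved, then $F_{r,s}=0$ for all $r+s\ge2m-3$.*

*Proof.* Suppose that the depth is $e\le3$, and take a point where $H\ne0$. Since $(1+z)(1+\tilde z)=1$, multiplying or dividing $H$ by $1+z$ does not change $c_4(H)$. For odd $e$, the palindromic polynomial $H$ is divisible by $1+z$. So $c_4(H)$ can be computed from a polynomial $\alpha(1+z)^2+\beta z$ with real $(\alpha,\beta)\neq(0,0)$.

For this polynomial, the product of the values at $z$ and $\tilde z$ is $\alpha^2-(3\alpha\beta+\beta^2)\tau-\alpha\beta\tau^2$. Hence
$$c_4(H)=\frac{m-3}{480m}\Big[(m^2-1)(m+3)\alpha^2+60(3m-7)\alpha\beta+60(m-1)\beta^2\Big]. \tag{4.2}$$
The bracket is positive definite when $15(3m-7)^2<(m-1)^2(m+1)(m+3)$. This holds for $m\ge10$, since $3m-7<3(m-1)$ and $(m+1)(m+3)>135$.

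Proposition 3.3 now gives $4=e+\nu-\mu$. As $\nu\le e/2$, this forces $e=3$, $\nu=1$ and $\mu=0$. But $\mu\ge1$ for odd $e$. $\square$

In particular $F_{m,m-3}=F_{m-1,m-2}=0$, as announced in [5, Remark 4.7].

### 4.4. Step 4: The coefficients of $H$

In Steps 4 and 5 we assume that $m\ge10$ and that $\rho^{(1)},\rho^{(2)},\rho^{(3)}$ are conserved. Let $K$ be the ring of functions of $x,t,u,\dots,u_{m-4}$. By Step 3, $e=4$ is admissible and
$$F=Au_m+Bu_{m-1}+\Phi,\qquad A\in K,\quad|B|\le m-3,\quad|\Phi|\le m-2 .$$

**Lemma 4.4.1.** *Let $\rho$ be conserved, and let $\rho^{[2]}$ have degree at most $2n$, with coefficient $P$, where $n\ge m-3$. Then $P\in K$. On the set where $P\ne0$, the function $B$ is linear in $u_{m-3}$.*

*Proof.* Where $P\ne0$, the order $m$ is odd and (3.5) gives $|DP/P|\le m-3$. Hence $|P|\le m-4$ there, and by continuity everywhere. Solving (3.5) for $F_{m-1}=B$ gives the second assertion. $\square$

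**Proposition 4.4.2.** *The functions $B_{m-3}$ and $\Phi_{m-2,m-2}$ belong to $K$.*

*Proof.* For $e=4$, put $\chi=H(-1)=2A_{m-4}-2B_{m-3}+\Phi_{m-2,m-2}$. Then $|\chi|\le m-2$ and
$$H=A_{m-4}(1-z^2)^2+B_{m-3}\,z(1+z)^2+\chi z^2. \tag{4.3}$$
By Proposition 3.1, the coefficient of $(\rho^{(j)})^{[2]}$ in degree $2m-4$ is $(-1)^mP^{(j)}$, where
$$P^{(1)}=\Gamma_2\chi_{m-2},\qquad P^{(2)}=\Gamma_2\chi_{m-2}+\Gamma_3\chi_{m-3},$$
$$P^{(3)}=\Gamma_2\chi_{m-2}+\Gamma_3\chi_{m-3}+\Gamma_4\chi_{m-4}-\tfrac6mA^{3/m-2}c_4(H).$$
Here the $\Gamma_a$ are those of the respective $j$, and $\Gamma_{j+1}=(j/m)A^{j/m-1}$ by (2.2). All three $P^{(j)}$ lie in $K$ by Lemma 4.4.1. We also note that $c_4(z^2)=\kappa_2$ and $c_4(z(1+z)^2)=-\kappa_1$.

(i) From $P^{(1)}\in K$ we get $J:=\chi_{m-2}\in K$. So $\chi$ is linear in $u_{m-2}$, and $F_{m-2}$ is quadratic in $u_{m-2}$ with leading coefficient $J/2$.

For $j=3$, (2.2) shows that $\Gamma_2+\frac6m\kappa_2A^{3/m-2}F_{m-2}$ is a combination over $K$ of $D^2A$, $(DA)^2$, $B\,DA$, $B^2$ and $DB$. It is therefore linear in $u_{m-2}$. Also, $\Gamma_3$ is a combination over $K$ of $B$ and $DA$. Hence the coefficient of $u_{m-2}^2$ in $P^{(3)}$ is
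$$-\Big(\frac3m+\frac6m\Big)\kappa_2A^{3/m-2}J^2 .$$
It must vanish, so $J=0$.

(ii) Now $P^{(2)}\in K$ gives $\chi_{m-3}\in K$. Where $\chi_{m-3}\neq0$ we have $P^{(2)}\neq0$, so $B$ is linear in $u_{m-3}$ there. By (4.3), $P^{(3)}$ is then quadratic in $u_{m-3}$, with nonzero leading coefficient $-\frac6m\kappa_2A^{3/m-2}\chi_{m-3}^2$. This is impossible, so $\chi\in K$.

(iii) Finally, $P^{(3)}\in K$ gives $c_4(H)\in K$. By (4.3), this is a quadratic equation for $B_{m-3}$ over $K$, with leading coefficient $-\kappa_1\ne0$. As $u_{m-3}$ varies, the continuous function $B_{m-3}$ takes at most two values, so it is constant. Thus $B_{m-3}\in K$, and the definition of $\chi$ gives $\Phi_{m-2,m-2}\in K$. $\square$

### 4.5. Step 5: Polynomiality in $u_{m-3}$

We have reached
$$F=Au_m+Bu_{m-1}+Lu_{m-2}^2+Nu_{m-2}+S, \tag{4.4}$$
where $A,L\in K$, the function $B$ is linear in $u_{m-3}$, and $|N|,|S|\le m-3$.

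**Proposition 4.5.1.** *The functions $N$ and $S$ are polynomial in $u_{m-3}$, of degrees at most $2$ and $4$ respectively.*

*Proof.* As in the level grading of [6], give $u_{m-4+l}$ the level $l$. Let $\mathcal M^n$ consist of the polynomials in $u_{m-3},u_{m-2},\dots$ over $K$ of level at most $n$. Then $D\mathcal M^n\subset\mathcal M^{n+1}$, $A\in\mathcal M^0$ and $B\in\mathcal M^1$. For $n\le3$, integration by parts reduces every element of $\mathcal M^n$ to a polynomial in $u_{m-3}$ over $K$ of degree at most $n$.

Since $F_{m-2}=2Lu_{m-2}+N$, the weight structure of $\rho^{(1)}$ gives
$$\rho^{(1)}-\tfrac1mA^{1/m-1}N\in\mathcal M^2 .$$
Thus $\rho^{(1)}$ is equivalent to a density of order at most $m-3$. By Lemma 4.4.1, the second derivative of this density with respect to $u_{m-3}$ lies in $K$. Hence $N\in\mathcal M^2$.

It follows that $F_{m-2}\in\mathcal M^2$ and $F_{m-3}-S_{m-3}\in\mathcal M^3$. Therefore
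$$\rho^{(2)}-\tfrac2mA^{2/m-1}S_{m-3}\in\mathcal M^3 .$$
The same argument shows that $S_{m-3}$ is a polynomial in $u_{m-3}$ of degree at most three. $\square$

**Result C: Polynomiality in $u_m,u_{m-1},u_{m-2},u_{m-3}$**

**Corollary 4.5.2.** *Let $m\ge10$. If $\rho^{(1)},\rho^{(2)},\rho^{(3)}$ are conserved, then*
$$F=Au_m+\sum_{l=0}^1B^{(l)}u_{m-3}^l\,u_{m-1}+Lu_{m-2}^2+\sum_{l=0}^2N^{(l)}u_{m-3}^l\,u_{m-2}+\sum_{l=0}^4S^{(l)}u_{m-3}^l ,$$
*where $A,B^{(l)},L,N^{(l)},S^{(l)}$ depend only on $x,t,u,\dots,u_{m-4}$.*

### 4.6. Optimality

**Proposition 4.6.1.** *For every $m\ge6$ there is an equation that is not polynomial in $u_{m-4}$ and whose densities $\rho^{(1)},\rho^{(2)},\rho^{(3)}$ are total derivatives.*

*Proof.* On $u_{m-4}>0$ put $v=u_{m-3}/u_{m-4}$, and take
$$F=u_m-\beta\,u_{m-4}(Dv)^2,\qquad\beta=\frac m{2(m-3)} .$$
Then $F_m=1$, $F_{m-1}=0$ and
$$F_{m-2}=-2\beta Dv,\qquad F_{m-3}=2\beta D(v^2),\qquad F_{m-4}=\beta(Dv)^2-2\beta v^2Dv .$$
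By (2.2), $\rho^{(1)}\cong\frac1mF_{m-2}\cong0$ and $\rho^{(2)}\cong\frac2mF_{m-3}\cong0$. Moreover,
$$\rho^{(3)}\cong\tfrac3m\big(F_{m-4}-\kappa_2F_{m-2}^2\big)\cong\tfrac3m\beta(1-4\beta\kappa_2)(Dv)^2=0. \qquad\square$$

**Proposition 4.6.2.** *Let $n\ge1$ and $m\ge2n+2$. There is an equation that is not polynomial in $u_{m-n}$ and has $\rho^{(2n-1)}\cong0$. If $n\ge3$, it also has $\rho^{(2n-3)}\cong0$.*

*Proof.* Take $F=u_m+\Phi(u_{m-n},u_{m-2n})$, where $\Phi$ is the local analytic solution of
$$\Phi_{m-2n}=\frac{m-2n+1}{2m}\,\Phi_{m-n}^2,\qquad\Phi\big|_{u_{m-2n}=0}=\exp(u_{m-n}).$$
Apart from $V_0=1$, only $V_n$ and $V_{2n}$ are nonzero. The monomials of weight $2n$ are $V_{2n}$, $V_n^2$ and $D^nV_n$. By (2.2), the first two cancel in $\rho^{(2n-1)}$. For $n\geq3$, the only monomial of weight $2n-2$ is the total derivative $D^{n-2}V_n$. $\square$

With $n=k+1$, this shows that Result A is optimal for even $m$. With $n=k+2$ and $k\ge1$, it shows that the two densities of Result A do not give polynomiality in $u_{m-k-2}$.

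**Remark 4.7.** Using all the lower densities cannot improve the linearity statement by much. For $F=u_m+u_{m-k}^2$, each $\rho^{(j)}$ with $j\le2k-2$ is a constant multiple of a derivative of $V_k=2u_{m-k}$, of $V_k$ itself, or zero. It is therefore a total derivative. So linearity in $u_{m-k}$ requires a density of index at least $2k-1$, while Result A uses indices up to $2k+3$.

## 5. CONCLUSION

The results and their limits are collected in Table 1.

| Result | Conserved densities | Orders | Form of $F$ | Polynomiality can fail in |
|---|---|---|---|---|
| A | $\rho^{(2k+1)},\rho^{(2k+3)}$ | $m\ge(2k+4)^4\,26^{2k+4}$ | linear in the top $k+1$ derivatives | $u_{m-k-2}$, for $k\ge1$ |
| A | $\rho^{(2k+1)}$ | the same, $m$ even | linear in the top $k+1$ derivatives | $u_{m-k-1}$ |
| B | $\rho^{(1)},\rho^{(3)},\dots,\rho^{(16k+5)}$ | $m\ge32k+14$ | linear in the top $k+1$ derivatives | not determined |
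| C | $\rho^{(1)},\rho^{(2)},\rho^{(3)}$ | $m\ge10$ | polynomial in the top four derivatives | $u_{m-4}$ |

*Table 1: Polynomiality obtained from finitely many canonical densities.*

Some lower bound on $m$ is needed in Result C. The seventh order integrable flow $u_t=a^7u_7+\frac72a^6a_5u_6^2$ with $a=u_5^{-1/3}$, found in [7], is not even polynomial in $u_5$. For it, $H$ is proportional to $1+z+z^2$, which is a zero of (4.2) at $m=7$. Our proof does not cover $m=9$.

Results A and C use the reality of $F$, whereas the proof of Result B applies to holomorphic $F$ as well. We have not tried to optimize the bounds on $m$ in Results A and B. For odd $m$, it remains open whether the hypotheses of Result A also control $u_{m-k-1}$.

## APPENDIX A: Proof of Lemma 4.1.1

Put $j=w-1$, $\theta_l=\pi l/m$ and $z_l=\exp(2\sqrt{-1}\,\theta_l)-1$ for $1\le l\le m-1$. Then $|z_l|=2\sin\theta_l$ and $\tilde z_l=\bar z_l$.

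The rational function $z^{-w-1}Y(z)$ is $O(z^{-2})$ at infinity and is regular at $z=-1$. Its residue at $z_l$ is $|H(z_l)|^2(1+z_l)z_l^{-w-1}/m$. The real part of the residue theorem gives
$$c_w(H)=\frac{(-1)^{w/2}}m\sum_{l=1}^{m-1}T_l,\qquad T_l=|H(z_l)|^2\,\frac{\sin j\theta_l}{|z_l|^{w+1}}. \tag{A.1}$$
Since $T_{m-l}=T_l$, it suffices to show that one term with $l<m/2$ outweighs all negative terms with $l\le m/2$.

Let $n=\lfloor e/2\rfloor$, so that $s=w-2n\ge2$. As $H$ is palindromic, its degree is at least $n$, and at most $n$ of its roots lie in $|z|<1$. Write $H=H^{(1)}H^{(2)}$, where $H^{(1)}$ has degree $n$ and $H^{(2)}$ is a product of at most $n+1$ factors $1-z/\zeta$ with $|\zeta|\ge1$. Put
$$M=\max_{1\le l\le n+1}|H^{(1)}(z_l)|>0 .$$

*A positive term.* For $l\le n+1$ we have $|z_l|\le2\pi(n+1)/m\le\pi w/m$. Hence $|H^{(2)}(z_l)|^2\ge(1-\pi w/m)^w\ge\frac12$. Also $j\theta_l\le\pi/2$, so $\sin j\theta_l\ge j|z_l|/\pi$. One of these terms therefore satisfies
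$$T_l\ge\frac{jM^2}{2\pi}\Big(\frac m{2\pi(n+1)}\Big)^w. \tag{A.2}$$

*The negative terms.* If $l\le m/2$ and $T_l<0$, then $\theta_l>\pi/j$. So $l>n+1$ and $|z_l|\ge4/j$. For $l',l''\le n+1$ we have
$$|z_l-z_{l'}|\le|z_l|,\qquad|z_{l'}-z_{l''}|\ge4|l'-l''|/m .$$
Lagrange interpolation at $z_1,\dots,z_{n+1}$ then gives $|H^{(1)}(z_l)|\le M(m|z_l|/2)^n/n!$. Using $|H^{(2)}(z_l)|\le3^{n+1}$ and $|\sin j\theta_l|\le j|z_l|/2$, we obtain
$$|T_l|\le\frac{jM^2}2\cdot\frac{9^{n+1}(m/2)^{2n}}{n!^2}\Big(\frac j4\Big)^s. \tag{A.3}$$

There are at most $m/2$ such terms. Since $(n+1)^n/n!\le\exp(n)$ and $3\pi\exp(1)<26$, the ratio of their total to (A.2) is at most
$$\frac{9\pi m}2\cdot\frac{(3\pi(n+1))^{2n}}{n!^2}\Big(\frac{\pi(n+1)j}{2m}\Big)^s\le15m\cdot26^{w-2}\Big(\frac{w^2}m\Big)^2<1. \qquad\square$$

## APPENDIX B: Proof of Lemma 4.2.1

Let $p=e-\nu$, the degree of $H$. Then
$$H(z)H(\tilde z)=z^{2\nu}U(z)(1+z)^{-p},$$
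where $U\ne0$ is a polynomial of degree at most $2p$. In particular $Y=O(z^{2\nu-1})$.

Suppose that the lemma fails. Then there is a polynomial $Q$ of degree at most $p$ with
$$\Delta:=z^{-2\nu}\big(Y(z)+Y(-z)\big)-Q(z)=O(z^{8e+8-2\nu}).$$
Since $2p<m-1$, the polynomial $U$ is nonzero at some $z_l$. There $Y(z)$ has a pole, while $Y(-z)$ is regular because $|1-z_l|>1$. So $\Delta\ne0$.

Put $\Psi=((1+z)^m-1)((1-z)^m-1)\Delta$. This is nonzero and vanishes at $0$ to order at least $8e+10-2\nu$. Expanding it gives
$$\begin{aligned}\Psi={}&(1-z^2)^{m-p}\big[U(z)(1-z)^p+U(-z)(1+z)^p-Q(1-z^2)^p\big]\\&+(1+z)^{m-p}\big[Q(1+z)^p-U(z)\big]+(1-z)^{m-p}\big[Q(1-z)^p-U(-z)\big]-Q .\end{aligned}$$
The three brackets and $Q$ have degrees at most $3p$, $2p$, $2p$ and $p$.

We now use the standard Wronskian estimate. From the four summands choose a maximal linearly independent set, with $r\le4$ elements, and let $W\ne0$ be its Wronskian. Each differentiation lowers the exponents of $1+z$ and $1-z$ by one, and raises the degree of the remaining polynomial by at most one. So $W$ is a product of integer powers of $1\pm z$ and a polynomial of degree at most $8p+r(r-1)/2\le8p+6$.

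Replacing a suitable column of $W$ by the derivatives of $\Psi$ multiplies $W$ by a nonzero constant. Hence $\operatorname{ord}_0W\ge\operatorname{ord}_0\Psi-3$, and
$$8e+10-2\nu\le\operatorname{ord}_0\Psi\le8p+9=8e+9-8\nu .$$
This is a contradiction. $\square$
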